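\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The tree phase of Fortuin-Kasteleyn decorated planar maps for $q>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random planar maps decorated by the Fortuin-Kasteleyn model with cluster weight $q$, edge weight $\nu$ and vertex weight $w$. For every $q>4$ and every $\nu>0$ we find an explicit interval of values of $w$ for which the finite and the infinite map converge to continuum random trees in the Gromov-Hausdorff-Prokhorov sense. This was known only at the self-dual point $\nu=w=1$. In this region the free energy is an elementary function, and the largest block and the longest loop have logarithmic size. We also show that the region is exactly the set of parameters at which the root block has an exponential tail. The proofs rest on an explicit solution of the loop equations.
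\end{abstract}

\tableofcontents

\section{Introduction}

A planar map is a connected graph drawn on the sphere without crossings, up to orientation-preserving homeomorphism. Random maps coupled to a model of statistical mechanics are discrete versions of two-dimensional quantum gravity, and the model decides whether a large map resembles a surface or a tree. For the self-dual Fortuin-Kasteleyn (FK) model, Sheffield \cite{She16} predicted a Liouville quantum gravity surface when $q\le4$ and the continuum random tree (CRT) when $q>4$. We ask how far the tree persists away from the self-dual point.

Let $G$ be a spanning subgraph of a map $M$. The \textbf{dual subgraph} $G^*$ consists of all dual vertices and the duals of the edges not in $G$. Each corner of $M$ carries a \textbf{Tutte edge}, joining its vertex to its face. The Tutte edges, $G$ and $G^*$ form a triangulation, and the \textbf{FK loops} run through its triangles, separating $G$ from $G^*$. The \textbf{length} of a loop is the number of Tutte edges it crosses. There are $\ell=k(G)+k(G^*)-1$ loops, where $k$ counts clusters. All maps are rooted at a corner. The vertex of this corner is $o$, and the loop through it is the \textbf{root loop}.

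\begin{definition}
For $q,\nu,w>0$ put
\[
\wt(M,G)=\sqrt q^{\,\ell-1}\,\nu^{|G|}\,w^{|V(M)|-1},
\]
where $|G|$ is the number of edges of $G$. Let $Z_n$ be the total weight of the pairs with $n$ edges. The \textbf{FK planar map} $(M_n,G_n)$ has law $\wt/Z_n$ on these pairs.
\end{definition}

Given $M_n$, the graph $G_n$ is the FK representation of the $q$-state Potts model at inverse temperature $\log(1+\nu\sqrt q)$. Duality replaces $(\nu,w)$ by $(1/\nu,1/w)$. The self-dual choice $\nu=w=1$ is the critical FK map of \cite{She16}. The choice $w=\sqrt q$ weights each map by its plain Potts partition function.

Two scaling limit theorems are known for $q>4$, both at $\nu=w=1$. Feng \cite{Fen23} proved that the infinite FK map \cite{She16,Che17} converges to the infinite CRT, and that its loops are not macroscopic. A recent preprint of OpenAI \cite{OAI26} proves that the finite map converges to the CRT, by showing that its tree of blocks is critical with finite variance. Both proofs use the hamburger-cheeseburger bijection and the symmetry between the two kinds of burger. Finite variance is not stable under a change of parameters, so these results do not reach even a neighbourhood of the self-dual point.

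We now describe our region. For $q>4$ and $\nu>0$, define $\lambda>0$ and $v\in(0,\lambda)$ by
\begin{equation}\label{eq:lv}
\sqrt q=2\cosh\lambda,\qquad \nu=\frac{\sinh(\lambda-v)}{\sinh v}.
\end{equation}
Set
\[
K(x)=\lim_{J\to\infty}\sum_{|j|\le J}\Big(2\tanh\big(\tfrac x2+j\lambda\big)-\coth(x+j\lambda)\Big),\qquad
\psi(s)=\frac{\cosh(\lambda-v)+s\sinh(\lambda-v)}{\cosh v-s\sinh v},
\]
and
\begin{equation}\label{eq:window}
w_-=\psi(-K(v)),\qquad w_+=\psi(K(\lambda-v)).
\end{equation}
We shall see that $0<w_-<w_+<\infty$, and we call $(w_-,w_+)$ the \textbf{window}. When $\nu=1$ we have $w_-w_+=1$, so the window contains the self-dual point. Let $d$ be the graph distance, and let $\mu$ give each vertex a mass equal to its degree.

\begin{theorem}\label{thm:main}
Let $q>4$, $\nu>0$ and $w_-<w<w_+$. There is a constant $\mathfrak a=\mathfrak a(q,\nu,w)>0$ such that the following hold.
\begin{enumerate}
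\item As $n\to\infty$, $(M_n,\mathfrak a(2n)^{-1/2}d,(2n)^{-1}\mu,o)$ converges in distribution to the CRT for the Gromov-Hausdorff-Prokhorov (GHP) distance.
\item $(M_n,G_n)$ has a local limit $(M_\infty,G_\infty)$. As $\eps\to0$, $(M_\infty,\eps\mathfrak a d,\eps^2\mu,o)$ converges in distribution to the infinite CRT for the local GHP distance.
\end{enumerate}
\end{theorem}

A continuous function $g$ encodes a measured tree through the pseudo-distance $g(s)+g(t)-2\min_{[s,t]}g$ and Lebesgue measure. The \textbf{CRT} is encoded by the normalized Brownian excursion, and the \textbf{infinite CRT} by standard two-sided Brownian motion. For the two distances we refer to \cite{ADH13} and \cite[Section 3.1]{Fen23}; edges are viewed as unit segments. At $\nu=w=1$, part 1 is the theorem of \cite{OAI26}, and part 2 is the main theorem of \cite{Fen23} up to the normalization of the limit.

A \textbf{block} is a maximal submap that cannot be split at a vertex; bridges and self-loops are blocks. The next result sharpens the statement that loops are not macroscopic.

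\begin{theorem}\label{thm:loops}
Under the assumptions of Theorem \ref{thm:main}, there is $c>0$ such that
\begin{equation}\label{eq:Zn}
Z_n\sim c\,n^{-3/2}\,\big[4(\nu+w)(\sqrt q+\nu+\nu^{-1})\big]^n .
\end{equation}
There is also $C>0$ such that, with probability tending to $1$, the number of edges of the largest block of $M_n$ and the length of the longest FK loop both lie in $[C^{-1}\log n,\,C\log n]$.
\end{theorem}

The window is optimal in the following sense. Let $\mathfrak r_n$ be the number of edges of the root block of $M_n$, and let $t_c$ be the radius of convergence of $Z(t)=\sum_{n\ge0}Z_nt^n$, where $Z_0=1$.

\begin{theorem}\label{thm:sharp}
Let $q,\nu,w>0$.
\begin{enumerate}
\item We have $\sup_n\E e^{\delta\mathfrak r_n}<\infty$ for some $\delta>0$ if and only if $q>4$ and $w_-<w<w_+$.
\item If $q>4$ and $w\notin[w_-,w_+]$, then $(\mathfrak r_n)$ is not tight and $\sum_n nZ_nt_c^n<\infty$. In particular $Z_n$ is not of order $n^{-3/2}t_c^{-n}$.
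\end{enumerate}
\end{theorem}

Theorem \ref{thm:sharp} concerns blocks and partition functions. We prove no metric statement outside the open window. By analogy with block-weighted maps \cite{FS24}, we expect the $3/2$-stable tree at $w=w_\pm$ and the Brownian sphere beyond.

\begin{remark}
By \eqref{eq:Zn}, the free energy is analytic near the self-dual point for every $q>4$, so that point is not a phase transition. For $q<4$ it is one \cite{BDS25}.
\end{remark}

\begin{remark}
Since $K(v)\sim-1/v$ as $v\to0$, the window moves from $0$ to $\infty$ as $\nu$ does. Hence every $w$, including $w=\sqrt q$, lies in the window for some interval of temperatures. Poisson summation gives $K(\lambda/2)=\frac{4\pi}{\lambda}\sum_{j\ge0}(-1)^j/\sinh((2j+1)\pi^2/\lambda)$. At $\nu=1$ we therefore have $w_+-1\sim8\pi e^{-2\pi^2/\sqrt{q-4}}$ as $q\downarrow4$, while the definition gives $w_+\sim q^{1/4}/2$ as $q\to\infty$.
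\end{remark}

\begin{remark}
An interval of temperatures with tree-like geometry was predicted for Potts models on triangulations with large $q$ \cite{ATW95}. Eynard and Kristjansen \cite{EK96} solved the symmetric $O(n)$ model by theta functions and found, for $n>2$, critical points with the exponent of trees; see also \cite{DK97}. We take the asymmetric loop equations and their elliptic parametrization from \cite{GJSZ12,BBG12b}. The passage from blocks with exponential tails to the CRT follows \cite{AB19,Stu20,FS24}. Our contribution is to locate the window, to prove that the explicit solution really counts maps there, and to prove the converse.
\end{remark}

Section \ref{sec:dec} decomposes the map along its loops and into blocks. Section \ref{sec:crit}, the core of the paper, shows that in the window the block tree is critical with exponential tails. Section \ref{sec:crt} deduces Theorem \ref{thm:main}, and Section \ref{sec:loops} deduces Theorem \ref{thm:loops}. Section \ref{sec:out} proves Theorem \ref{thm:sharp}.

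\section{Loop and block decompositions}\label{sec:dec}

In this section $q,\nu,w>0$ are arbitrary. We write $N=\sqrt q$ throughout.

\subsection{Loop equations}

For $t>0$ put $s_1=t\nu w$, $s_2=t$, $N_1=N/w$ and $N_2=Nw$. Euler's formula gives $k(G)-k(G^*)=|V(M)|-|G|-1$, so a pair with $n$ edges has
\begin{equation}\label{eq:wt}
t^n\wt(M,G)=s_1^{|G|}\,s_2^{|G^*|}\,N_1^{k(G^*)-1}\,N_2^{k(G)-1}.
\end{equation}
Duality exchanges the indices $1$ and $2$. We write $i'=3-i$.

A pair $(M,G)$ is a \textbf{disc of type 1} with perimeter $p$ if its root face has degree $p$ and is isolated in $G^*$. It is a \textbf{disc of type 2} with perimeter $p$ if its root vertex has degree $p$ and is isolated in $G$. Let $F^i_p$ be the sum of \eqref{eq:wt} over discs of type $i$ and perimeter $p$, with $F_0^i=1$. The next lemma is the gasket decomposition of \cite{BBG12b}.

\begin{lemma}\label{lem:gasket}
The pairs whose root loop has length $j$ contribute $\sum_{k+l=j}\binom{j}{k}F^1_kF^2_l$ to $Z(t)$. Moreover, $F_p^i$ is the generating function of undecorated maps with root face of degree $p$, with weight $s_i$ per edge and weight
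\[
g^i_k=N_i\sum_{l\ge0}\binom{k-1+l}{l}F^{i'}_l
\]
per non-root face of degree $k$.
\end{lemma}

\begin{proof}
The triangles visited by a loop form a ring. Say $k$ of them have a side in $G$ and $l$ have a side in $G^*$. Remove the ring, and fill the hole in each of the two remaining pieces with an isolated vertex and its Tutte edges. This gives a disc of type 1 with perimeter $k$ and a disc of type 2 with perimeter $l$, and \eqref{eq:wt} is the product of their weights. Read from a given Tutte edge, the ring is an arbitrary word in the two kinds of triangle. Applied to the root loop, this proves the first claim.

In a disc of type 1, consider the cluster of $G$ that surrounds the root face. Each of its other faces is lined by a ring, which we read from a fixed triangle of the first kind, and which encloses a disc of type 2. The factor $N_1$ accounts for the cluster of $G^*$ adjacent to the ring. Type 2 follows by duality.
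\end{proof}

Deleting the root edge of the undecorated map gives, for $p\ge1$,
\[
F^i_p=s_i\Big(\sum_{a+b=p-2}F^i_aF^i_b+N_i\sum_{k,l\ge0}\binom{k+l}{k}F^i_{p-1+k}F^{i'}_l\Big).
\]
In particular $F_1^1=t\nu NZ(t)$. For $\varphi_i(x)=\sum_pF^i_px^p/p!$ these identities read
\begin{equation}\label{eq:phi}
\varphi_i(x)=1+s_i\int_0^x\Big(\int_0^y\varphi_i(r)\varphi_i(y-r)\,dr+N_i\int_0^\infty e^{-r}\varphi_i(y+r)\varphi_{i'}(r)\,dr\Big)dy,
\end{equation}
and the first claim of the lemma gives
\begin{equation}\label{eq:Zphi}
Z(t)=\int_0^\infty e^{-r}\varphi_1(r)\varphi_2(r)\,dr .
\end{equation}

We call any pair of positive continuous functions on $[0,\infty)$ satisfying \eqref{eq:phi} a \textbf{solution}. The pair defined by the $F^i_p$, when it is finite, is the \textbf{combinatorial solution}. Solutions need not be unique, so we need a way to recognize this one. For a solution and $z\in(0,1)$, put $z_1=z$, $z_2=1-z$ and
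\[
L_i=\int_0^\infty e^{-z_ix}\varphi_i(x)\,dx,\qquad D_i=2L_i+N_iL_{i'}-\frac{z_i}{s_i}.
\]

\begin{lemma}[Identification]\label{lem:id}
Suppose that a solution has $L_1,L_2<\infty$ at some $z$. Then
\begin{equation}\label{eq:quad}
\Phi:=L_1L_2+\sum_{i=1,2}\frac1{N_i}\Big(L_i^2-\frac{z_iL_i-1}{s_i}\Big)=0 .
\end{equation}
If also $D_1\le0$ and $D_2\le0$ at this $z$, then it is the combinatorial solution.
\end{lemma}

\begin{proof}
The Laplace transform of \eqref{eq:phi} is $z_iL_i-1=s_i(L_i^2+N_iJ_i)$. Here $J_1$ and $J_2$ are the integrals of $e^{-z_1x_1-z_2x_2}\varphi_1(x_1)\varphi_2(x_2)$ over $\{x_1>x_2\}$ and $\{x_2>x_1\}$. Since $J_1+J_2=L_1L_2$, we get \eqref{eq:quad}.

Iterate the right side of \eqref{eq:phi}, starting from the constant functions $1$. The iterates are polynomials in $x$ and $t$ whose coefficients increase, and the $j$-th iterate agrees with the combinatorial series up to order $t^j$. So they increase to that series. By monotonicity they stay below our solution. The combinatorial solution is therefore finite, and its transforms are $L_i-\delta_i$ with $\delta_i\ge0$. Subtracting the two instances of \eqref{eq:quad} gives
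\[
0=\delta_1\delta_2+\sum_i\frac{\delta_i^2-\delta_iD_i}{N_i}.
\]
All terms are non-negative, so $\delta_1=\delta_2=0$. Ordered continuous functions with equal transforms coincide.
\end{proof}

\subsection{Block tree}\label{sec:blocks}

A rooted map is obtained in a unique way from its root block by inserting a rooted map, possibly a single vertex, into each corner \cite{Tut63}. An insertion merges the loop through that corner with the root loop of the inserted map, so $\wt$ is multiplicative. Let $B_k$ be the total weight of decorated rooted blocks with $k$ edges, counting the single vertex as the block with no edge, and let $B(y)=\sum_kB_ky^k$. Then
\begin{equation}\label{eq:B}
Z(t)=B\big(tZ(t)^2\big).
\end{equation}

Iterating the decomposition encodes a pair with $n$ edges by a plane tree with $2n+1$ nodes, the \textbf{block tree} \cite{AB19}. Each node carries a decorated block, and its children are the corners of that block. Let $\pi(x)$ be the vertex of $M$ at the corner $x$, and let $\pi$ send the root node to $o$. Then $\pi$ is onto, and it maps counting measure on the non-root nodes to $\mu$.

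The function $2yB'(y)/B(y)$ is increasing. Let $y_c$ be the point where it equals $1$, or the radius of convergence of $B$ if there is no such point. We use the following facts on simply generated trees \cite[Section 7]{Jan12}. We have $t_c=y_c/B(y_c)^2$ and $Z(t_c)=B(y_c)<\infty$. Give a block $\mathfrak b$ with $k$ edges the probability $\wt(\mathfrak b)y_c^k/B(y_c)$, and let $\xi=2k$ be its number of corners. The Galton-Watson tree $\tau$ built from independent blocks encodes a pair with law $t_c^n\wt/Z(t_c)$. Its version $\tau_n$ conditioned on having $2n+1$ nodes encodes $(M_n,G_n)$. Finally,
\begin{equation}\label{eq:root}
\lim_{n\to\infty}\P(2\mathfrak r_n=j)=j\,\P(\xi=j)\qquad\text{for every }j .
\end{equation}
Differentiating \eqref{eq:B} gives $Z'(t)\big(1-2yB'(y)/B(y)\big)=B'(y)Z(t)^2$ at $y=tZ(t)^2$. Therefore
\begin{equation}\label{eq:crit}
\E\xi=1\iff Z'(t_c)=\infty\iff(\mathfrak r_n)\text{ is tight}.
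\end{equation}

\section{Block tree is critical}\label{sec:crit}

In this section $q>4$. Our goal is the following.

\begin{theorem}\label{thm:crit}
If $w_-<w<w_+$, then $\E\xi=1$, the variable $\xi$ has a finite exponential moment, and $t_c$ is equal to
\[
t_*:=\frac1{4(\nu+w)(N+\nu+\nu^{-1})}.
\]
\end{theorem}

We construct solutions depending analytically on a parameter $\eps$, and show that at $\eps=0$ the derivative of $t$ vanishes while that of $Z$ does not.

\subsection{Two-cut problem}

Let $I_i=[a_i,b_i]$ be intervals with $b_1<a_2$, and call $(b_1,a_2)$ the \textbf{gap}. We look for probability measures $\rho_i$ on $I_i$, with H\"older densities, whose Stieltjes transforms $W_i(z)=\int\rho_i(d\eta)/(z-\eta)$ satisfy
\begin{equation}\label{eq:RH}
\begin{aligned}
W_1(z+\ii0)+W_1(z-\ii0)-N_1W_2(z)&=z/s_1&&\text{on }I_1,\\
W_2(z+\ii0)+W_2(z-\ii0)-N_2W_1(z)&=(z-1)/s_2&&\text{on }I_2.
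\end{aligned}
\end{equation}

\begin{lemma}\label{lem:RH}
If \eqref{eq:RH} holds, then $\varphi_1(x)=\int e^{x\eta}\rho_1(d\eta)$ and $\varphi_2(x)=\int e^{x(1-\eta)}\rho_2(d\eta)$ form a solution. In the gap, $L_1=W_1$ and $L_2=-W_2$.
\end{lemma}

\begin{proof}
The sum of the two boundary values is twice the principal value. Integrate the first equation against $e^{xz}\rho_1(dz)$ and symmetrize to get
\[
\iint\frac{e^{xz}-e^{x\eta}}{z-\eta}\,\rho_1(dz)\rho_1(d\eta)+N_1\iint\frac{e^{xz}}{\eta-z}\,\rho_1(dz)\rho_2(d\eta)=\frac{\varphi_1'(x)}{s_1}.
\]
The first term is $\int_0^x\varphi_1(r)\varphi_1(x-r)\,dr$. In the second, write $1/(\eta-z)=\int_0^\infty e^{-r}e^{rz}e^{r(1-\eta)}dr$. This gives the derivative of \eqref{eq:phi} for $i=1$, and the reflection $z\mapsto1-z$ gives $i=2$. The last claim is immediate.
\end{proof}

It is easier to solve a homogeneous problem and read off the parameters afterwards. Take two intervals $I_1<I_2$ in the plane of a variable $X$. Suppose $U_i=P_i+S_i$, where $P_i$ is a real affine function and $S_i$ is the Stieltjes transform of a positive H\"older density on $I_i$ with mass $c_i$, and suppose
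\begin{equation}\label{eq:hom}
U_i(X+\ii0)+U_i(X-\ii0)=NU_{i'}(X)\qquad\text{on }I_i .
\end{equation}
Write $NP_{i'}-2P_i=\alpha_i(X-x_i)$, and assume that $\alpha_1$, $\alpha_2$ and $\Delta=x_2-x_1$ are positive. Substitution shows that $W_i=\Delta S_i/c_i$, as functions of $z=(X-x_1)/\Delta$, solve \eqref{eq:RH} with
\begin{equation}\label{eq:par}
\nu=\frac{\alpha_2}{\alpha_1},\qquad w=\frac{c_1}{c_2},\qquad t=\frac{c_2}{\alpha_2\Delta^2}.
\end{equation}
It also shows that, in the gap,
\begin{equation}\label{eq:DU}
D_1=\frac\Delta{c_1}(2U_1-NU_2),\qquad D_2=\frac\Delta{c_2}(NU_1-2U_2).
\end{equation}

\subsection{Elliptic parametrization}\label{sec:ell}

For $0<v<m$ define
\[
\theta(u)=\sinh\frac u2\prod_{j\ge1}(1-e^{u-2jm})(1-e^{-u-2jm}),\qquad
\zeta(u)=\frac{\theta'(u)}{\theta(u)}=\frac12\lim_{J\to\infty}\sum_{|j|\le J}\coth\Big(\frac u2+jm\Big).
\]
The function $\theta$ is odd and has simple zeros on $2m\mathbb Z+2\pi\ii\mathbb Z$. It satisfies $\theta(u+2\pi\ii)=-\theta(u)$ and $\theta(u+2m)=-e^{u+m}\theta(u)$. Hence
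\[
X(u)=\zeta(u-v)-\zeta(u+v)+\zeta(2v)
\]
is an even elliptic function of order two, with periods $2m$ and $2\pi\ii$ and poles at $\pm v$. It is real on the boundary of the rectangle $0<\Re u<m$, $0<\Im u<\pi$, which it maps conformally onto the lower half-plane. Put
\[
I_1=[X(0),X(\ii\pi)],\qquad I_2=[X(m+\ii\pi),X(m)].
\]
Then $X$ maps the strip $0<\Re u<m$, taken modulo $2\pi\ii$, onto the complement of $I_1\cup I_2$ in the sphere. The two sides of $I_1$ correspond to $u$ and $-u$ on $\Re u=0$. Those of $I_2$ correspond to $u$ and $2m-u$ on $\Re u=m$. The gap corresponds to $u=r+\ii\pi$ with $0<r<m$, and $X'>0$ there.

Since $\zeta$ is odd, $X(u)=(u-v)^{-1}+O(u-v)$, and so
\begin{equation}\label{eq:inf}
u=v+X^{-1}+O(X^{-3})\qquad\text{as }X\to\infty .
\end{equation}
When $m=\lambda$ we have $K(x)=4\zeta(x+\ii\pi)-2\zeta(2x)$. Using $\zeta(u+2m)=\zeta(u)+1$, we find in that case
\begin{equation}\label{eq:gap}
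2X(\ii\pi)=-K(v),\qquad 2X(\lambda+\ii\pi)=K(\lambda-v).
\end{equation}

The next lemma explains \eqref{eq:window}: when $m=\lambda$, the problem \eqref{eq:hom} has a very simple solution.

\begin{lemma}\label{lem:res}
Let $m=\lambda$, let $X_0$ be in the closure of the gap, and put
\begin{equation}\label{eq:res}
U_1=(X-X_0)\cosh(\lambda-u),\qquad U_2=(X-X_0)\cosh u .
\end{equation}
This pair satisfies the assumptions around \eqref{eq:hom}. Its parameters are $\nu$ as in \eqref{eq:lv}, $w=\psi(2X_0)$ and $t=t_*$. The map $X_0\mapsto w$ has positive derivative and sends the closed gap onto $[w_-,w_+]\subset(0,\infty)$.
\end{lemma}

\begin{proof}
$U_2$ is even, so as a function of $X$ it is holomorphic across $I_1$. Likewise $U_1$ is holomorphic across $I_2$. Equation \eqref{eq:hom} follows from $\cosh(\lambda-u)+\cosh(\lambda+u)=N\cosh u$ and its image under $u\mapsto\lambda-u$. Each $U_i$ is bounded near $I_i$ and has a simple pole at infinity. So it is an affine function plus the Stieltjes transform of $\pi^{-1}\Im U_i(X-\ii0)$. For $0<\phi<\pi$,
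\begin{equation}\label{eq:dens}
\Im U_1(\ii\phi)=(X_0-X)\sinh\lambda\sin\phi,\qquad \Im U_2(\lambda+\ii\phi)=(X-X_0)\sinh\lambda\sin\phi,
\end{equation}
and both are positive.

Expanding \eqref{eq:res} with \eqref{eq:inf} gives
\begin{align*}
P_1&=(X-X_0)\cosh(\lambda-v)-\sinh(\lambda-v), & c_1&=\tfrac12\cosh(\lambda-v)+X_0\sinh(\lambda-v),\\
P_2&=(X-X_0)\cosh v+\sinh v, & c_2&=\tfrac12\cosh v-X_0\sinh v .
\end{align*}
Hence $\alpha_1=2\sinh\lambda\sinh v$ and $\alpha_2=2\sinh\lambda\sinh(\lambda-v)$, while $x_1=X_0-\coth v$ and $x_2=X_0+\coth(\lambda-v)$. This gives $\nu$ and $w$. The value of $t$ follows from
\[
\Delta=\frac{\sinh\lambda}{\sinh v\,\sinh(\lambda-v)},\qquad N+\nu+\nu^{-1}=\Delta\sinh\lambda,\qquad \nu+w=\frac{\sinh\lambda}{2c_2\sinh v}.
\]
The $c_i$ are masses of positive densities, so they are positive on the closed gap. Since $c_1$ increases and $c_2$ decreases with $X_0$, the last claim follows from \eqref{eq:gap}.
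\end{proof}

\subsection{Exponential tail of blocks}

We now deform \eqref{eq:res}. Let $m=\lambda+\eps$, let $u_0=r+\ii\pi$ with $0<r<\lambda$, and put $X_0=X(u_0)$. Define
\[
Y(u)=\frac{e^u}2\,\big(X(u)-X_0\big)\,\frac{\theta(u-u_0-\eps)\,\theta(u+u_0-\eps)}{\theta(u-u_0)\,\theta(u+u_0)}
\]
and
\begin{equation}\label{eq:UY}
U_1(u)=e^{-\lambda}Y(u)+e^{\lambda}Y(-u),\qquad U_2(u)=Y(u)+Y(-u).
\end{equation}
At $\eps=0$ this is \eqref{eq:res}.

\begin{lemma}\label{lem:family}
Fix $\nu>0$ and $w\in(w_-,w_+)$. There are analytic functions $v(\eps)$, $r(\eps)$, $t(\eps)$ near $0$, with $t(0)=t_*$, such that \eqref{eq:UY} yields a solution at the parameters $(\nu,w,t(\eps))$. For small $\eps\ge0$ it is the combinatorial solution. At the point $z_\eps$ of the gap corresponding to $u_0$,
\begin{equation}\label{eq:Deps}
D_i=-\beta_i\eps+O(\eps^2)\qquad\text{with }\beta_1,\beta_2>0 .
\end{equation}
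\end{lemma}

\begin{proof}
The zeros of $X-X_0$ cancel those of the denominator. So $Y$ has only simple poles, at $\pm v$ and their translates, and it depends analytically on $(\eps,v,r)$. It is $2\pi\ii$-periodic and commutes with complex conjugation, and
\[
Y(u+2m)=e^{2m-2\eps}Y(u)=e^{2\lambda}Y(u).
\]
It follows that $U_2(-u)=U_2(u)$ and $U_1(2m-u)=U_1(u)$, and that
\[
U_1(u)+U_1(-u)=NU_2(u),\qquad U_2(u)+U_2(2m-u)=NU_1(u).
\]
Thus \eqref{eq:hom} holds, and $U_i=P_i+S_i$ as in Lemma \ref{lem:res}.

The functions $\Im U_1(\ii\phi)$ and $\Im U_2(m+\ii\phi)$ are real-analytic, odd and $2\pi$-periodic in $\phi$. Their quotients by $\sin\phi$ are therefore jointly continuous in $\phi\in[0,\pi]$ and the parameters. By \eqref{eq:dens} the quotients are strictly positive at $\eps=0$, because $X_0$ is in the open gap. So the densities stay positive for small $\eps$, and so do $\alpha_1,\alpha_2,\Delta$.

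By \eqref{eq:par} and Lemma \ref{lem:RH} we obtain a solution whose parameters $(\nu,w,t)$ are analytic in $(\eps,v,r)$. At $\eps=0$, Lemma \ref{lem:res} shows that the prescribed $(\nu,w)$ is attained, with $\partial_v\nu<0$, $\partial_r\nu=0$ and $\partial_rw>0$. The implicit function theorem gives $v(\eps)$ and $r(\eps)$.

Since $e^{\pm u_0}=-e^{\pm r}$, the definition of $Y$ gives $Y(\pm u_0)=\pm\frac12e^{\pm r}X'(u_0)\eps+O(\eps^2)$. Therefore
\[
U_1(u_0)=-\sinh(\lambda-r)X'(u_0)\,\eps+O(\eps^2),\qquad U_2(u_0)=\sinh(r)X'(u_0)\,\eps+O(\eps^2).
\]
With \eqref{eq:DU} this proves \eqref{eq:Deps}. For small $\eps\ge0$ we get $D_1,D_2\le0$, so Lemma \ref{lem:id} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Consider the solutions of Lemma \ref{lem:family}, and let $\mathcal Z(\eps)$ be the integral in \eqref{eq:Zphi}. Write each $\varphi_i$ as a Cauchy integral of $W_i$ over a fixed contour around $I_i$, with the two contours on opposite sides of the line $\Re z=\left.z_\eps\right|_{\eps=0}=:z_0$. This shows that $\varphi_i$, $L_i$ near $z_0$, and $\mathcal Z$ are analytic in $\eps$, and that we may differentiate under the integral signs. A dot denotes $\partial_\eps$ at $\eps=0$, with $z$ and $x$ fixed.

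\emph{Step 1: $\dot t=0$.} Differentiate \eqref{eq:quad} in $\eps$ at $z=z_0$. There $\partial\Phi/\partial L_i=D_i/N_i=0$, while
\[
t\,\frac{\partial\Phi}{\partial t}=\sum_i\frac{z_iL_i-1}{N_is_i}=L_1L_2+\sum_i\frac{L_i^2}{N_i}>0 .
\]
Hence $\dot t=0$.

\emph{Step 2: $\dot{\mathcal Z}<0$.} At $\eps=0$ and $u=r'+\ii\pi$, formula \eqref{eq:res} gives
\[
2U_1-NU_2=2(X-X_0)\sinh\lambda\sinh r',\qquad NU_1-2U_2=-2(X-X_0)\sinh\lambda\sinh(\lambda-r').
\]
So $\partial_zD_1>0>\partial_zD_2$ at $z_0$. Choose $\gamma>0$ with $\partial_z(D_1+\gamma D_2)=0$ there. By the chain rule, \eqref{eq:Deps} and Step 1,
\[
-\beta_1-\gamma\beta_2=\dot D_1+\gamma\dot D_2=(2+\gamma N_2)\dot L_1+(N_1+2\gamma)\dot L_2\qquad\text{at }z_0 .
\]
Hence $\dot L_i(z_0)<0$ for at least one $i$. For small $\eps\ge0$ our solution is the combinatorial one, which increases with $t$. It follows that $t(\eps)<t_*$ for small $\eps>0$, and then that $\dot\varphi_1,\dot\varphi_2\le0$. They are not both identically zero, so \eqref{eq:Zphi} gives $\dot{\mathcal Z}<0$.

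\emph{Step 3: conclusion.} Put $y(\eps)=t(\eps)\mathcal Z(\eps)^2$ and $y_*=y(0)$. Then $\dot y=2t_*\mathcal Z(0)\dot{\mathcal Z}<0$, so $y$ has an analytic inverse near $y_*$. By \eqref{eq:B}, $B$ agrees with $\mathcal Z\circ y^{-1}$ on an interval $(y_*-\delta,y_*]$. As $B$ has non-negative coefficients, Pringsheim's theorem shows that its radius of convergence is larger than $y_*$. Moreover
\[
B'(y_*)=\frac{\dot{\mathcal Z}}{\dot y}=\frac1{2t_*\mathcal Z(0)}=\frac{B(y_*)}{2y_*}.
\]
Thus $y_c=y_*$, $\E\xi=1$ and $t_c=t_*$, and $\xi$ has an exponential moment.
\end{proof}

\section{FK map converges to CRT}\label{sec:crt}

Assume that the parameters are in the window, and let $\sigma^2=\operatorname{Var}\xi\in(0,\infty)$. Write $d_\tau$ for the tree distance, $\#$ for counting measure, and $\Xi_h$ for the size of generation $h$ of $\tau$. We use four classical facts about a critical offspring law with span $2$ and an exponential moment.
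\begin{enumerate}
\item[(T1)] $\P(\#\tau=2n+1)\sim(2\sigma\sqrt\pi)^{-1}n^{-3/2}$; see \cite{Jan12}.
\item[(T2)] $(\tau_n,\frac\sigma2(2n)^{-1/2}d_\tau,(2n)^{-1}\#)$ converges in distribution to the CRT for the GHP distance \cite{Ald93,MM03}.
\item[(T3)] The first $h$ generations of $\tau_n$ converge in law to those of Kesten's tree $\tau_\infty$, whose law has density $\Xi_h$ with respect to the first $h$ generations of $\tau$ \cite{Jan12}. Also $\E\Xi_h=1$ and $\E\Xi_h^2=1+\sigma^2h$.
\item[(T4)] $(\tau_\infty,\frac\sigma2\eps d_\tau,\eps^2\#)$ converges in distribution to the infinite CRT for the local GHP distance \cite{Ald91,Duq09}; see also \cite[Section 7]{ALW16}.
\end{enumerate}
In each of the three trees, the blocks are conditionally independent given the numbers of children, with the same conditional laws.

Give each pair (block, corner of that block) the probability of the block. Since $\E\xi=1$, this is a probability law. Let $\chi$ be the distance in the block from its root vertex to the corner, and put
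\[
\kappa=\E\chi,\qquad\mathfrak a=\frac\sigma{2\kappa}.
\]
As $\chi$ is at most the number of edges, it has an exponential moment. The block made of one bridge shows that $\kappa>0$.

\begin{lemma}\label{lem:dist}
There is $C$ such that for every $h\ge2$ the following event $\mathcal G_h$ has probability at least $1-h^{-8}$ in $\tau$. Every block in the generations below $h$ has at most $C\log h$ edges, and all nodes $x,x'$ of generation at most $h$ satisfy
\begin{equation}\label{eq:dist}
\big|d(\pi x,\pi x')-\kappa\,d_\tau(x,x')\big|\le C\Big(\sqrt{d_\tau(x,x')\log h}+\log h\Big).
\end{equation}
\end{lemma}

\begin{proof}
Each generation has mean size $1$, so the bound on blocks follows from a union bound and the exponential moment of $\xi$.

An inserted map meets the rest of the map in a single vertex. So if $x'$ is an ancestor of $x$, then $d(\pi x',\pi x)$ is the sum of the root-to-corner distances in the blocks along the ancestral line. Fix the generations $j'<j\le h$ of the two nodes. By the branching property, the expected number of such pairs violating \eqref{eq:dist} equals the probability that a sum of $j-j'$ independent copies of $\chi$ violates the same bound. By Bernstein's inequality this is at most $h^{-12}$ for large $C$. Now sum over $j$ and $j'$.

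For general $x,x'$ with last common ancestor $a$, the distance $d(\pi x,\pi x')$ differs from $d(\pi x,\pi a)+d(\pi a,\pi x')$ by at most twice the diameter of the block at $a$. Enlarging $C$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (T1), the event $\mathcal G_{2n+1}$ fails in $\tau_n$ with probability $O(n^{-13/2})$. By (T2), the diameter of $\tau_n$ is of order $\sqrt n$. So with probability tending to $1$, the left side of \eqref{eq:dist} is at most $n^{1/4}\log n$ for all $x,x'$. The map $\pi$ is onto, preserves the root and sends $\#$ to $\mu$, apart from one atom. Hence the GHP distance between the rescaled map and the rescaled tree tends to $0$ in probability. Part 1 follows from (T2).

Let $(M_\infty,G_\infty)$ be obtained by gluing the blocks of $\tau_\infty$. By (T3) and the Cauchy-Schwarz inequality, $\mathcal G_h$ fails in $\tau_\infty$ with probability at most $(1+\sigma^2h)^{1/2}h^{-4}$. The event $\mathcal G_h$ depends only on the blocks in the generations below $h$. The rest of the map is attached to these blocks at the corners of generation $h$. On $\mathcal G_h$, for large $h$, these corners are at distance at least $\kappa h/2$ from $o$, so the earlier blocks determine the ball of radius $\kappa h/3$. Together with (T3), this shows that $M_\infty$ is locally finite and that $(M_\infty,G_\infty)$ is the local limit of $(M_n,G_n)$.

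Now rescale $M_\infty$ as in the theorem and $\tau_\infty$ as in (T4). Fix $r>0$ and take $h=\lceil4(r+1)/(\sigma\eps)\rceil$. On $\mathcal G_h$, the map $\pi$ changes rescaled distances within the first $h$ generations by at most $\delta=O(\sqrt{\eps\log(1/\eps)})$. It sends all later generations outside the ball of radius $r$. So the preimage of the ball of radius $r$ in $M_\infty$ lies between the balls of radii $r-\delta$ and $r+\delta$ in $\tau_\infty$.

Generation $j$ of $\tau_\infty$ has mean size $1+\sigma^2j$, so the rescaled mass between these two balls has mean $O(\delta)$. Their Hausdorff distance is also $O(\delta)$. Hence the GHP distance between the balls of radius $r$ in $M_\infty$ and in $\tau_\infty$ tends to $0$ in probability. Integrating over $r$ against $e^{-r}dr$, with dominated convergence, gives the same for the local GHP distance. Part 2 follows from (T4).
\end{proof}

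\section{FK loops}\label{sec:loops}

Call a child of a node \textbf{linked} if that corner lies on the root loop of the node's block. A \textbf{linked descendant} is reached by a sequence of linked children. Let $\Lambda(x)$ count the children of $x$ together with their linked descendants. Recall that inserting a map at a corner merges its root loop with the loop through that corner. So each FK loop crosses some of the children of a single node $x$, their linked descendants, and no other corner. Its length is therefore at most $\Lambda(x)$. For the root loop, $x$ is the root node.

\begin{lemma}\label{lem:loop}
Let $q,\nu,w>0$, and suppose that $\E\xi=1$ and that $\xi$ has an exponential moment. Then the value of $\Lambda$ at the root of $\tau$ has an exponential moment.
\end{lemma}

\begin{proof}
A node and its linked descendants form a Galton-Watson tree with offspring number $\xi'\le\xi$. A bridge that is not in $G$ has its two corners on different loops, so $\E\xi'<1$. The total size of a subcritical Galton-Watson tree has an exponential moment when its offspring law does. Finally, $\Lambda$ is a sum of $\xi$ independent such sizes.
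\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
We have $Z_nt_c^n=Z(t_c)\,\P(\#\tau=2n+1)$, so \eqref{eq:Zn} follows from Theorem \ref{thm:crit} and (T1).

By Lemma \ref{lem:loop}, for large $C$ the expected number of nodes of $\tau$ of generation at most $2n$ with $\Lambda(x)>C\log n$ is $O(n^{-2})$. By (T1), with probability tending to $1$ there is no such node in $\tau_n$. This bounds all loops, and also all blocks, since $\Lambda(x)$ is at least the number of children of $x$.

For the lower bounds, consider the block made of a cycle of length $k$ with all edges in $G$. It has $k$ edges and a loop of length $k$, and its probability is at least $e^{-C'k}$ for a constant $C'$. By the cycle lemma, the blocks of $\tau_n$ are, up to a cyclic shift, $2n+1$ independent blocks conditioned to have $n$ edges in total. The conditioning has probability of order $n^{-1/2}$. For $k=\lfloor\log n/(2C')\rfloor$, the probability that this cycle does not occur is thus $O(\sqrt n\,e^{-\sqrt n})$. Inserting maps only lengthens its loops.
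\end{proof}

\section{Outside the window}\label{sec:out}

Let $q,\nu,w>0$ be arbitrary. We now go in the other direction, from the combinatorial solution to the two-cut problem. The tool is the one-cut lemma, in the form proved by Borot, Bouttier and Guitter; the edge weight below can be absorbed into the face weights by scaling.

\begin{proposition}[{\cite[Section 6]{BBG12a}}]\label{prop:onecut}
Give rooted maps a weight $s>0$ per edge and $g_k\ge0$ per non-root face of degree $k$. Let $F_p$ be the total weight of those with root face of degree $p$. There are power series $\mathsf R=s+\cdots$ and $\mathsf S$ in these weights, divisible by $s$ and with non-negative coefficients, such that $\mathsf S$ and $\mathsf S^2+2\mathsf R$ count the maps with $p=1$ and $p=2$ having a marked vertex.

If $\mathsf R,\mathsf S<\infty$, then the $F_p$ are the moments of a probability measure on $[\mathsf S-2\sqrt{\mathsf R},\mathsf S+2\sqrt{\mathsf R}]$ whose density is positive in the interior. Its Stieltjes transform $W$ is bounded, and in the interior it has continuous boundary values with $W(z+\ii0)+W(z-\ii0)=z/s-\sum_kg_kz^{k-1}$.
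\end{proposition}

For $t<t_c$ we have $\sum_n(n+1)Z_nt^n<\infty$, so the proposition applies to both families of weights in Lemma \ref{lem:gasket}. We get measures $\rho_i$ on intervals $I_i=[a_i,b_i]$ with
\[
F^1_p=\int\eta^p\rho_1(d\eta),\qquad F^2_p=\int(1-\eta)^p\rho_2(d\eta),\qquad |a_1|\le b_1,\qquad|1-b_2|\le1-a_2 .
\]
By Lemma \ref{lem:gasket}, the pairs with root loop of length $j$ have total weight $\iint(\eta+1-\eta')^j\rho_1(d\eta)\rho_2(d\eta')$. This has exponential growth rate $b_1+1-a_2$. Consequently
\begin{equation}\label{eq:open}
b_1<a_2\iff\text{the root loop has an exponential moment under }t^n\wt/Z(t).
\end{equation}
This holds for $t<t_c$, since a loop has length at most $2n$. In particular $b_1<1$ and $a_2>0$, so the series $\mathsf R$ and $\mathsf S$ stay bounded as $t\uparrow t_c$. Thus all of the above, including the equivalence \eqref{eq:open}, also applies at $t_c$. As $\mathsf R$ and $\mathsf S$ are power series in $t$ with non-negative coefficients, the four endpoints are analytic on $(0,t_c)$ and continuous on $[0,t_c]$.

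When $b_1<a_2$, we have $\sum_kg_k^1z^{k-1}=-N_1W_2(z)$ for $|z|<a_2$, and symmetrically for $g^2_k$. So \eqref{eq:RH} holds. With $S_1=wW_1$ and $S_2=W_2$ it becomes
\begin{equation}\label{eq:S}
S_i(z+\ii0)+S_i(z-\ii0)-NS_{i'}(z)=
\begin{cases}z/(\nu t)&\text{on }I_1\quad(i=1),\\ (z-1)/t&\text{on }I_2\quad(i=2).\end{cases}
\end{equation}
By the Schwarz-Christoffel formula, there are unique $0<v<m$ and an increasing affine map $z(u)=A_0+A_1X(u)$ carrying the intervals of Section \ref{sec:ell} to $I_1$ and $I_2$. They depend continuously on the endpoints. Set $m=0$ if $b_1=a_2$. Then $m(t)$ is continuous on $(0,t_c]$, and $m(t)\to\infty$ as $t\to0$ because the intervals shrink to $\{0\}$ and $\{1\}$.

\begin{lemma}\label{lem:hit}
If $q>4$ and $m(t)=\lambda$ for some $t\le t_c$, then $w\in[w_-,w_+]$.
\end{lemma}

\begin{proof}
Since $N\ne2$, we can add affine functions to the $S_i$ to get a solution $U_i$ of \eqref{eq:hom}. By \eqref{eq:S} it has $\alpha_2/\alpha_1=\nu$ and $c_1/c_2=w$. These ratios do not change if we pass to the variable $X$, or multiply both $U_i$ by one positive constant.

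Define $Y$ on $|\Re u|\le\lambda$ by inverting \eqref{eq:UY}. That is, for $0\le\Re u\le\lambda$ put
\[
2\sinh\lambda\;Y(u)=e^\lambda U_2(u)-U_1(u),\qquad 2\sinh\lambda\;Y(-u)=U_1(u)-e^{-\lambda}U_2(u).
\]
Equation \eqref{eq:hom} on $I_1$ says that the two definitions agree on $\Re u=0$. On $I_2$ it says that $Y(u)=e^{2\lambda}Y(u-2\lambda)$ on $\Re u=\lambda$. By Morera's theorem, $e^{-u}Y(u)$ extends to an elliptic function with periods $2\lambda$ and $2\pi\ii$, and with at most simple poles at $\pm v$. Such a function is affine in $X$.

Hence $U_1=f(X)\cosh(\lambda-u)$ and $U_2=f(X)\cosh u$, with $f$ real and affine. As in \eqref{eq:dens}, positivity of the densities forces $f<0$ inside $I_1$ and $f>0$ inside $I_2$. So $f$ is a positive multiple of $X-X_0$ with $X_0$ in the closed gap, and Lemma \ref{lem:res} applies.
\end{proof}

\begin{lemma}\label{lem:finite}
If $m(t_c)>0$ and $2\cosh m(t_c)>N$, then $Z'(t_c)<\infty$.
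\end{lemma}

\begin{proof}
Let $t<t_c$ be close to $t_c$. By \eqref{eq:RH},
\[
2W_1=z/s_1+N_1W_2-H(z)\sqrt{(z-a_1)(z-b_1)}
\]
with $H$ holomorphic in $|z|<a_2$. On a circle $|z|=c$ with $c$ in the gap, the moment series of $W_1$ and $W_2$ converge absolutely, and they are analytic in $t$. By Cauchy's formula $H$ is jointly analytic in $(z,t)$. The same holds near $I_2$. So we may differentiate \eqref{eq:S} in $t$, and $\partial_tS_i$ has at worst inverse square root singularities at the ends of $I_i$. Also $\partial_tS_i=O(z^{-2})$ at infinity.

It follows that $\omega_i(u)=(\partial_tS_i)(z(u))\,z'(u)$ is holomorphic near the closed strip $0\le\Re u\le m$ and $2\pi\ii$-periodic. Moreover $\omega_1$ is odd about $m$, and $\omega_2$ is odd about $0$. We can therefore expand
\[
\omega_1(u)=\sum_{k\ge1}\omega_{1,k}\sinh k(m-u),\qquad\omega_2(u)=\sum_{k\ge1}\omega_{2,k}\sinh ku .
\]
The derivative of \eqref{eq:S} reads
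\begin{align*}
\omega_1(u)-\omega_1(-u)-N\omega_2(u)&=-zz'/(\nu t^2)&&\text{on }\Re u=0,\\
\omega_2(u)-\omega_2(2m-u)-N\omega_1(u)&=-(z-1)z'/t^2&&\text{on }\Re u=m .
\end{align*}
As $t\uparrow t_c$, the quantities $m,v,A_0,A_1$ converge, with $0<v<m$ and $A_1>0$ in the limit. So the right sides stay bounded. Taking Fourier coefficients gives
\[
|2\cosh(km)\,\omega_{i,k}+N\omega_{i',k}|\le C
\]
for both $i$ and all $k$. Hence $|\omega_{i,k}|\le C/(2\cosh km-N)\le C'e^{-km}$, and $|\omega_1(v)|\le C'\sum_ke^{-kv}$ stays bounded. Finally, $\omega_1(v)=-w\,\partial_tF^1_1/A_1$ and $F_1^1=t\nu NZ(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We start with part 2. If $q>4$ and $w\notin[w_-,w_+]$, then $m(t)$ never equals $\lambda$, by Lemma \ref{lem:hit}. By continuity $m(t_c)>\lambda$. Lemma \ref{lem:finite} gives $Z'(t_c)<\infty$, and \eqref{eq:crit} shows that $(\mathfrak r_n)$ is not tight.

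For part 1, suppose first that the parameters are in the window. By the cycle lemma and the local limit theorem, $j$ independent copies of $\tau$ have $2n$ nodes in total with probability at most $Cjn^{-3/2}$. With (T1) this gives $\P(2\mathfrak r_n=j)\le C'j\,\P(\xi=j)$ for all $n$ and $j$. Theorem \ref{thm:crit} then gives the uniform exponential moment.

Conversely, suppose $\sup_n\E e^{\delta\mathfrak r_n}<\infty$. By \eqref{eq:root} and \eqref{eq:crit}, $\E\xi=1$, $\xi$ has an exponential moment, and $Z'(t_c)=\infty$. By Lemma \ref{lem:loop} and \eqref{eq:open}, $m(t_c)>0$. Lemma \ref{lem:finite} then forces $N\ge2\cosh m(t_c)>2$, that is, $q>4$.

Since $\xi$ has an exponential moment, there is $y>y_c$ strictly inside the disc of convergence of $B$, and $2yB'(y)>B(y)$. Replacing $w$ by $w'$ multiplies $B_k$ by at most $\max(1,w'/w)^k$. By dominated convergence, the strict inequality persists for all $w'$ near $w$. So $\E\xi=1$ for all such $w'$. By part 2 and \eqref{eq:crit} they all lie in $[w_-,w_+]$, and hence $w_-<w<w_+$.
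\end{proof}

\end{document}
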